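\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Vs}{V_{\rm sing}}
\newcommand{\oc}{\omega_{\mathcal C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\O}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On $L^2$ extension from a normal crossing divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\noindent The theorem of Ohsawa and Takegoshi \cite{OT} extends twisted canonical forms from a hypersurface to the ambient manifold, with control of the $L^2$ norm. For smooth hypersurfaces it is well understood, see for instance \cite{Man}, \cite{B}, \cite{MV}. For singular ones, the \emph{existence} of an extension is known in great generality \cite{CDM}; recent results of this kind are in \cite{Ch} and \cite{CP26}. An \emph{estimate} is harder to obtain, because the usual norm on the hypersurface diverges along its singular set.

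Motivated by a conjecture in \cite{DHP}, Cao and P\u aun proved such an estimate for divisors with simple normal crossings \cite[Theorem 1.1]{CP}. This note gives a simpler proof of their theorem. We start with the setting.
\medskip

\noindent Let $(X,\omega)$ be a projective manifold of dimension $n$ with a K\"ahler metric. Let $Y=\sum Y_i$ be an snc divisor, $s$ its canonical section, and $h_Y=e^{-\varphi_Y}$ a smooth metric on $\O(Y)$ with $|s|\leq 1$. Let $L$ be a line bundle with a possibly singular metric $h_L=e^{-\varphi_L}$. We write $\Theta_Y=\ddbar\varphi_Y$ and $\Theta_L=\ddbar\varphi_L$. Finally, let $\Vs$ and $V$ be open sets with $Y_{\rm sing}\subset\Vs\Subset V$. The hypotheses are the following.

\begin{enumerate}
\item[(H1)] On $X$ we have $\Theta_L\geq 0$ and $\Theta_L\geq\delta\Theta_Y$, for some $\delta>0$.
\smallskip

\item[(H2)] There are an snc divisor $W=\sum W_j$, with no component in common with $Y$, and integers $k_j\geq1$, such that locally on $V$
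\[
\varphi_L=\varphi_W+\tau,\qquad \varphi_W:=\sum_j\Big(1-\frac1{k_j}\Big)\log|z_j|^2 .
\]
Here $z_j$ is an equation of $W_j$, and $\tau$ is locally bounded and smooth off $W$. We do not ask $W$ to be transverse to $Y$.
\smallskip

\item[(H3)] On $V\setminus W$ we have $\ddbar\tau\geq C_{\rm sing}\,\oc$ and $\operatorname{Tr}_{\oc}\ddbar\tau\leq A$. Here $C_{\rm sing}$ and $A$ are positive constants, and $\oc$ is a fixed K\"ahler metric with conic singularities along $\sum(1-1/k_j)W_j$.
\end{enumerate}

\noindent By the \emph{geometry of $V$} we mean the pair $\Vs\subset V$, the integers $k_j$, and the restrictions to $V$ of $Y$, $W$, $h_Y$, $\omega$ and $\oc$.

\begin{thm}\label{main}
Assume {\rm (H1)--(H3)}. Let $u$ be a holomorphic section of $(K_X+Y+L)|_Y$ such that $\int_{Y\setminus\Vs}|u/ds|^2e^{-\varphi_L}<\infty$. Then $u$ has a holomorphic extension $U$ to $X$ which satisfies, for every $\gamma\in[0,1]$,
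\begin{equation}\label{est}
\begin{split}
\frac1C\int_X|U|^2e^{-\varphi_Y-\varphi_L}\leq{}&\int_{Y\setminus\Vs}\Big|\frac u{ds}\Big|^2e^{-\varphi_L}\\
&+\sum_i\Big(\int_{Y_i\cap\Vs}\Big|\frac u{ds}\Big|_{\oc}^{\frac2{1+\gamma}}e^{-\frac{\varphi_L}{1+\gamma}}dV_{\oc}\Big)^{1+\gamma}.
\end{split}
\end{equation}
The constant $C$ depends only on $\delta$, $C_{\rm sing}$, $A$ and the geometry of $V$.
\end{thm}

\noindent If the first integral on the right is infinite, only existence remains to be proved. This statement is due to \cite{CDM}, and it follows in a few lines from the same $\dbar$-estimate.

\begin{proposition}\label{qual}
Assume {\rm (H1)--(H3)}. Suppose that, on some open cover of $X$, the section $u$ has holomorphic extensions $U_\alpha$ such that all the $U_\alpha$ and all the quotients $(U_\alpha-U_\beta)/s$ belong to the multiplier ideal of $h_L$. Then $u$ extends to $X$.
\end{proposition}

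\begin{remark}
Theorem \ref{main} gives somewhat more than \cite[Theorem 1.1]{CP}. The norm of $U$ is taken over $X$ instead of $X\setminus\Vs$, and neither $U$ nor $C$ depends on $\gamma$. Moreover, hypothesis (b) of \cite{CP}, that $\varphi_L$ has divisorial singularities on all of $X$, is not needed.
\end{remark}

\begin{remark}\label{reading}
Our formulation makes two points of \cite[Theorem 1.1]{CP} precise. The Appendix shows that the statement is false without them.

(1) The hypotheses (H2) and (H3) are required on a neighborhood $V$ of $\overline{\Vs}$. The statement in \cite{CP} mentions one set only, but its proof also loses room: the mean value inequality there bounds a supremum over $\frac12\Vs$. For $\gamma=0$ the distinction is immaterial, because the right side of \eqref{est} does not depend on $\Vs$.

(2) Hypothesis (c) of \cite{CP} asks for local extensions in the multiplier ideal. It is superfluous when the first integral in \eqref{est} is finite. Otherwise it has to include the condition on $(U_\alpha-U_\beta)/s$, as it does in \cite{CDM}, from which \cite{CP} takes existence.
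\end{remark}

\noindent The core of \cite{CP} is a sup-norm bound for harmonic $(n,1)$-forms near $Y_{\rm sing}$. It rests on a convergence lemma for orthogonal decompositions, elliptic regularity on orbifold charts, a Laplacian computation for $\oc$, and Moser iteration. That proof also starts from a global extension given by \cite{CDM}, and ends with Hartogs' theorem. We need none of these steps. We keep the gradient term of the Bochner--Kodaira identity, which is normally discarded, and apply the Euclidean Sobolev inequality once. The remaining ingredients are standard in the theory for smooth $Y$, and are credited where they appear.

\subsection{Organization of the paper}
Section 2 describes the idea. Section 3 contains the a-priori inequality, and Section 4 the local statements. The two results above are proved in Section 5. The Appendix is not used in the proofs.

\section{Outline of the argument}

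\subsection{When $Y$ is smooth}
One takes a smooth extension $\wt u$ of $u$ and a function $\theta$ equal to $1$ on $Y$. One then solves $\dbar v=\dbar(\theta\wt u/s)$ and considers $\theta\wt u-sv$. As $\theta$ concentrates along $Y$, the cost of the term $\dbar\theta\wedge\wt u/s$ tends to a multiple of $\int_Y|u/ds|^2e^{-\varphi_L}$.

\subsection{When $Y$ has normal crossings}
This integral now diverges at $Y_{\rm sing}$, so we do not let $\theta$ concentrate there. We take
\[
\theta=1-(1-\chi)|s|^{2a},\qquad a\to0,
\]
where $\chi$ is a fixed cut-off function, equal to $1$ on $\Vs$ and supported in $V$. The price is a new term, which tends to $\dbar\chi\wedge\wt u/s$. This form is not in $L^2$, but its product with any positive power of $|s|$ is. It is therefore enough to know that the test forms are slightly better than $L^2$ on $V$. There the curvature term bounds the test form and the gradient term bounds its derivative, so Sobolev's inequality provides the gain.

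\subsection{Conventions}
From now on we fix $\chi\in C_c^\infty(V)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline{\Vs}$. We put $K=\Supp\chi$, fix an open set $V_1$ with $K\subset V_1\Subset V$, and set
\[
t=-\log|s|^2\geq0 .
\]
Unless otherwise stated, norms of forms include the metrics $\omega$, $h_Y$ and $h_L$, and $\|\cdot\|$ is the $L^2$ norm on $X$. Integrals of functions on polydiscs use Lebesgue measure. The letter $C$ denotes constants with the dependence allowed in Theorem \ref{main}, and $C_0$ denotes constants depending only on $n$.

We will use the following removability statement \cite[Lemme 6.9]{D82}.

\begin{itemize}
\item[(R)] If $v\in L^2_{\rm loc}$, $w\in L^1_{\rm loc}$, and $\dbar v=w$ outside a proper analytic subset, then $\dbar v=w$ everywhere.
\end{itemize}

\section{The a-priori inequality}

\noindent For an $L$-valued $(n,1)$-form $\xi$ and a real $(1,1)$-form $\beta$, write $\beta(\xi)=\langle[\beta,\Lambda_\omega]\xi,\xi\rangle$. Thus $\omega(\xi)=|\xi|^2$ and $(i\partial t\wedge\dbar t)(\xi)=|(\dbar t)^\star\xi|^2$, where $(\dbar t)^\star$ is the adjoint of $\dbar t\wedge\cdot$. Let $\overline\nabla\xi$ be the $(0,1)$-part of the covariant derivative of $\xi$. It does not involve the metric of $L$. We recall two results.
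\smallskip

\noindent\emph{The twisted Bochner--Kodaira inequality.} Let $\Omega\Subset X$ be a smoothly bounded pseudoconvex domain. Let the metric $h$ on $L$ and the functions $\eta,\lambda>0$ be smooth on $\overline\Omega$. If $\xi\in\Dom\dbar^\star$ and $\dbar\xi=0$, then
\begin{equation}\label{BK}
\int_\Omega(\eta+\lambda)|\dbar^\star\xi|_h^2\geq\int_\Omega\eta|\overline\nabla\xi|_h^2+\int_\Omega\big(\eta\Theta_h-\ddbar\eta-\lambda^{-1}i\partial\eta\wedge\dbar\eta\big)(\xi).
\end{equation}
This is the identity of Ohsawa--Takegoshi, Berndtsson, McNeal and Siu, as written in \cite[\S2.1]{MV}, after applying Cauchy--Schwarz to the mixed term and dropping the boundary term. It passes from smooth forms to all of $\Dom\dbar\cap\Dom\dbar^\star$ by the density lemma of \cite{H}. The term $\overline\nabla\xi$ is exploited, for a different purpose, in \cite{S}.
\smallskip

\noindent\emph{Regularization} \cite[Theorem 1.1]{D92}. Suppose that $\Theta_L\geq\beta$ for a continuous form $\beta$, and let $\ep>0$. Then there are a proper analytic subset $Z$ and metrics $h_\nu$ increasing to $h_L$, smooth on $X\setminus Z$, such that $\Theta_{h_\nu}\geq\beta-\ep\omega$.

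\begin{proposition}\label{apriori}
Let $0<a\leq1$ and $\kappa>0$. There exist
\begin{itemize}
\item a hypersurface $H\supset Y\cup W$ and an exhaustion $(\Omega_\nu)$ of $X\setminus H$ by relatively compact domains,
\item metrics $h_\nu$ increasing to $h_L$ and smooth on $X\setminus H$,
\item a bounded smooth function $\mu$ on $X\setminus Y$ with $1\leq\mu\leq C/|s|$,
\end{itemize}
such that every $\dbar$-closed $\xi\in\Dom\dbar^\star$ on $(\Omega_\nu,h_\nu)$ satisfies
\[
Q_\nu(\xi)\leq C\int_{\Omega_\nu}\big(\mu|\dbar^\star\xi|_{h_\nu}^2+\kappa|\xi|_{h_\nu}^2\big),
\]
where
\[
Q_\nu(\xi):=\int_{\Omega_\nu\cap V_1}\big(|\xi|_{h_\nu}^2+|\overline\nabla\xi|_{h_\nu}^2\big)+\int_{\Omega_\nu}\big(a|s|^{2a}|(\dbar t)^\star\xi|_{h_\nu}^2+\kappa|\xi|_{h_\nu}^2\big).
\]
\end{proposition}

\begin{proof}
Twisting by $1-|s|^{2a}$ goes back to \cite{B}. We take the following functions of $t$:
\[
\eta=2+\frac2\delta+\frac{1-e^{-at}}a-e^{-t/2},\qquad\lambda=\frac{2\eta'^2}{|\eta''|},\qquad\mu=\eta+\lambda .
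\]
We have $\eta'=e^{-at}+\frac12e^{-t/2}$ and $-\eta''=ae^{-at}+\frac14e^{-t/2}$. Hence
\[
1+\eta'/\delta\leq\eta\leq 2+2/\delta+\min(t,1/a),\qquad\lambda\leq\min(18e^{t/2},\,4+4/a),
\]
which gives the bounds on $\mu$. Both $\eta$ and $\eta'$ are continuous on $X$.

Choose $\widehat\chi\in C_c^\infty(V)$ with $0\leq\widehat\chi\leq1$ and $\widehat\chi=1$ on $V_1$. By (H1) and (H3), we have $\Theta_L\geq c\widehat\chi\omega$ on $X$, with $c\geq 1/C$. Since $\eta\geq1+\eta'/\delta$, (H1) then gives $\eta\Theta_L\geq\eta'\Theta_Y+c\widehat\chi\omega$. Regularization with $\ep=\kappa/\sup\eta$ yields metrics $h_\nu$ such that
\[
\eta\Theta_{h_\nu}\geq\eta'\Theta_Y+(c\widehat\chi-\kappa)\omega .
\]
Let $H$ be an ample hypersurface containing $Y\cup W\cup Z$. Exhaust the Stein manifold $X\setminus H$ by smoothly bounded pseudoconvex domains $\Omega_\nu$. Off $Y$ we have $\ddbar t=\Theta_Y$, so
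\[
\eta\Theta_{h_\nu}-\ddbar\eta-\lambda^{-1}i\partial\eta\wedge\dbar\eta\geq(c\widehat\chi-\kappa)\omega+\frac a2|s|^{2a}\,i\partial t\wedge\dbar t .
\]
Insert this in \eqref{BK} and add $2\kappa\int|\xi|_{h_\nu}^2$ to both sides.
\end{proof}

\section{Local methods and results}

\subsection{The Sobolev gain}
The constant $A$ enters only through the next lemma.

\begin{lemma}\label{frame}
Each point of $V$ has a neighborhood, depending only on the geometry of $V$, on which $L$ has a holomorphic frame with $|\varphi_L-\varphi_W|\leq C$.
\end{lemma}

\begin{proof}
Take a polydisc $D\Subset V$ in which the $z_j$ are among the coordinates, and set $k_j=1$ for the other coordinates. By (H3), a function $p=C\sum|z_j|^{2/k_j}$ satisfies $0\leq\ddbar\tau\leq\ddbar p$ off $W$. Being locally bounded, $\tau$ and $p-\tau$ extend across $W$ as psh functions. So the mass of $\ddbar\tau$ on a compact subset of $D$ is at most that of $\ddbar p$.

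By the $\partial\dbar$-lemma, every closed real $(1,1)$-current of order zero on $D$ has a potential in $L^1_{\rm loc}$. The open mapping theorem for Fr\'echet spaces therefore gives a potential $\tau_1$ of $\ddbar\tau$ whose $L^1$ norm on $\frac12D$ is at most $C$. The sub-mean value inequality, applied to $\tau_1$ and to $p-\tau_1$, gives $|\tau_1|\leq C$ on $\frac14D$. Since $\tau-\tau_1$ is pluriharmonic, a change of frame replaces $\tau$ by $\tau_1$.
\end{proof}

\noindent We call such frames \emph{good}. The following lemma takes the place of the mean value inequality of \cite{CP}. The ramified cover in its proof is also used there.

\begin{lemma}\label{sob}
There is $b>0$, depending only on the geometry of $V$, with the following property. For every hypersurface $H\subset X$ and every $L$-valued $(n,1)$-form $\xi$ on $V_1\setminus H$,
\[
\int_K|s|^{-2b}|\xi|^2\leq C\int_{V_1\setminus H}\big(|\xi|^2+|\overline\nabla\xi|^2\big).
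\]
\end{lemma}

\begin{proof}
We may assume that the integral on the right equals $1$. Cover $K$ by finitely many polydiscs in $V_1$ as in Lemma \ref{frame}. On one of them, let $F$ be a coefficient of $\xi$ in a good frame, multiplied by a cut-off function. Then $\int(|F|^2+|\dbar F|^2)e^{-\varphi_W}\leq C$, the integral being taken off $H$.

The map $\pi(w)=(w_1^{k_1},\dots,w_n^{k_n})$ has bounded differential, and it pulls back the measure $e^{-\varphi_W}$ to a constant multiple of Lebesgue measure. Hence $F\circ\pi$ and $\dbar(F\circ\pi)$ have $L^2$ norm at most $C$, and by (R) we may disregard $\pi^{-1}(H)$. For a compactly supported function, the $L^2$ norms of $\partial$ and $\dbar$ are equal. Sobolev's inequality thus gives $\|F\circ\pi\|_{L^q}\leq C$ for some $q=q(n)>2$. For small $b$, the function $|s\circ\pi|^{-2b}$ lies in $L^{q/(q-2)}$. H\"older's inequality finishes the proof.
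\end{proof}

\subsection{Extension near a smooth point of $Y$}
Let $D=\Delta\times D'$ be the unit polydisc, with coordinates $(z,x)$, and put $\ell=\log(e/|z|^2)$. We use the local Ohsawa--Takegoshi theorem in two forms \cite[Theorem 1 and \S\S3.1--3.2]{MV}. Let $\psi$ be psh on $D$, let $f$ be holomorphic on $D'$ with $I=\int_{D'}|f|^2e^{-\psi(0,\cdot)}<\infty$, and let $0<a\leq1$. Then $f$ has holomorphic extensions $F$ and $F_a$ to $D$ with
\begin{equation}\label{OT}
\int_D\frac{|F|^2e^{-\psi}}{|z|^2\ell^2}\leq C_0I,\qquad a\int_D|F_a|^2|z|^{2a-2}e^{-\psi}\leq C_0I .
\end{equation}
We also use openness \cite{GZ}: if $f$ is holomorphic, $\psi$ is psh and $|f|^2e^{-\psi}$ is integrable near a compact set, then so is $|f|^2e^{-(1+\ep)\psi}$ for some $\ep>0$. For the weights allowed in \cite{CP}, this can be read off a log resolution.

The next statement is a weak form of Siu's lemma, see \cite[Appendix]{PS}. A sharp version is due to Zhou and Zhu \cite{ZZ}.

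\begin{lemma}\label{local}
Let $\varphi$ be psh near $\overline D$, and let $f$ be holomorphic with $|f|^2e^{-\varphi(0,\cdot)}$ integrable near $\overline{D'}$. Then there are $\ep>0$ and a holomorphic extension $F$ of $f$ to $D$ such that
\begin{equation}\label{loc1}
\int_D\frac{|F|^2e^{-\varphi}}{|z|^2\ell^2}\leq C_0\int_{D'}|f|^2e^{-\varphi(0,\cdot)},\qquad\int_D\frac{|F|^2e^{-(1+\ep)\varphi}}{|z|^2\ell^2}<\infty .
\end{equation}
Moreover, for every non-negative $\rho\in C_c^\infty(D)$,
\begin{equation}\label{loc2}
\limsup_{a\to0}\,a\int_D\rho|F|^2|z|^{2a-2}e^{-\varphi}\leq C_0\int_{D'}\rho(0,\cdot)|f|^2e^{-\varphi(0,\cdot)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f\neq0$ and, after adding a constant, that $\varphi<0$. By openness and dominated convergence, replacing $\varphi$ by $(1+\ep)\varphi$ at most doubles $\int_{D'}|f|^2e^{-\varphi(0,\cdot)}$ when $\ep$ is small. The first inequality of \eqref{OT}, with $\psi=(1+\ep)\varphi$, gives $F$ and \eqref{loc1}.

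Put $m=\min(e^{-\varphi},|z|^{-1/2})$. Then
\[
e^{-\varphi}\leq m+|z|^{\ep/2}e^{-(1+\ep)\varphi},\qquad\rho|F|^2=\rho(0,x)|f(x)|^2+O(|z|).
\]
In \eqref{loc2} we may replace $e^{-\varphi}$ by $m$, at a cost of $O(a)$ by \eqref{loc1}. We may then replace $\rho|F|^2$ by its value at $z=0$, at a cost of $O(a)\int_\Delta|z|^{-3/2}$. It remains to show, for each $x$ with $M:=e^{-\varphi(0,x)}<\infty$, that
\[
a\int_\Delta|z|^{2a-2}m(z,x)\leq C_0M .
\]
The second inequality of \eqref{OT}, in dimension one, gives a holomorphic function $\Phi$ on $\Delta$ with $\Phi(0)=1$ and $a\int_\Delta|\Phi|^2|z|^{2a-2}e^{-\varphi(\cdot,x)}\leq C_0M$. In particular $\int_\Delta|\Phi|^2\leq C_0M/a$. By Cauchy's estimates, $|\Phi|\geq\frac12$ on a disc of radius $r=C_0^{-1}\sqrt{a/M}$. This disc therefore contributes at most $C_0M$. Since $M\geq1$, its complement contributes at most
\[
a\int_{|z|>r}|z|^{-5/2}=4\pi ar^{-1/2}\leq C_0M .\qedhere
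\]
\end{proof}

\subsection{A smooth global extension}
Let $u$ be as in Theorem \ref{main}, and let $|u|_{\oc}$ be its pointwise norm with respect to $\oc$, $h_Y$ and $h_L$. The poles of $h_L$ and of $dV_{\oc}$ cancel. Hence, in a good frame, $|u|_{\oc}$ is comparable to the modulus of the coefficient of $u$. In particular
\[
N(u)^2:=\int_{Y\setminus\Vs}\Big|\frac u{ds}\Big|^2e^{-\varphi_L}+\Big(\int_{Y\cap\Vs}|u|_{\oc}\,dV_\omega\Big)^2
\]
is finite. Since $\omega\leq C\oc$ on $\Vs$, on $Y\cap\Vs$ we have $|ds|_{\oc}\leq C$ and $dV_\omega\leq C\,dV_{\oc}$. By H\"older's inequality, $N(u)^2$ is at most $C$ times the right side of \eqref{est}, for every $\gamma$. It therefore suffices to \emph{assume $N(u)=1$ and to find an extension with $\|U\|\leq C$.}

\begin{proposition}\label{smooth}
Assume that $N(u)=1$. There is a smooth section $\wt u$ of $K_X+Y+L$, equal to $u$ on $Y$, such that $g_0:=\dbar\wt u/s$ is smooth and the following hold.
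\begin{enumerate}
\item[\rm(1)] The form $g_0$ is in $L^2$ on $X$. For every $a>0$, the form $|s|^a\wt u/s$ is in $L^2$ on $\Supp(1-\chi)$.
\item[\rm(2)] $\|\chi\wt u\|+\|\chi g_0\|+\big\||s|^b\,\dbar\chi\wedge\wt u/s\big\|\leq C$.
\item[\rm(3)] $\limsup_{a\to0}a\big\|(1-\chi)|s|^a\wt u/s\big\|^2\leq C_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $X$ by finitely many polydiscs $B_\alpha$, each relatively compact in a concentric polydisc $B_\alpha^*$ on which $s=z_1\cdots z_r$ with $r\geq0$. We ask that $B_\alpha^*$ be either contained in $\{\chi=1\}$ (\emph{inner}), or disjoint from $\Vs$ (\emph{outer}). On an outer polydisc, $r\leq1$. Let $(\rho_\alpha)$ be a partition of unity subordinate to $(B_\alpha)$. Covering $K$ first, we arrange that the polydiscs meeting $K$ carry good frames, and that they and their $\rho_\alpha$ depend only on the geometry of $V$.

We choose holomorphic extensions $U_\alpha$ of $u$ to $B_\alpha$. If $r=0$, take $U_\alpha=0$. On the remaining outer polydiscs, use Lemma \ref{local}. On an inner polydisc, let $f$ be the coefficient of $u$ in the good frame. As $N(u)=1$ and $\varphi_L\leq C$, we have $\int_{Y\cap B_\alpha^*}|f|\leq C$. The mean value inequality on each hyperplane $\{z_i=0\}$ gives $|f|\leq C$ on $Y\cap B_\alpha$. We let $U_\alpha$ have the coefficient
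\[
\sum_{\emptyset\neq J\subset\{1,\dots,r\}}(-1)^{|J|+1}f\circ{\rm pr}_J,
\]
where ${\rm pr}_J$ sets $z_j=0$ for $j\in J$. On $\{z_i=0\}$ all the terms except $J=\{i\}$ cancel in pairs, so this is an extension. It is bounded by $C$.

Set $\wt u=\sum\rho_\alpha U_\alpha$. The forms $G_{\alpha\beta}=(U_\alpha-U_\beta)/s$ are holomorphic, and on $B_\beta$ we have
\[
g_0=\sum_\alpha\dbar\rho_\alpha\wedge G_{\alpha\beta}.
\]
Only outer polydiscs meet $\Supp(1-\chi)$, which contains $\Supp\dbar\chi$. Hence the second part of (1), and the bound for the last term in (2), follow from \eqref{loc1}. As $|\wt u|^2\leq\sum\rho_\alpha|U_\alpha|^2$, we get (3) by summing \eqref{loc2} with $\rho=(1-\chi)^2\rho_\alpha$.

For the polydiscs meeting $K$, the coefficients of the $U_\alpha$ in good frames are bounded by $C$ on fixed compact subsets. For the outer ones, this follows from \eqref{loc1} and the mean value inequality. Transition functions between good frames are bounded in the same way, and by Cauchy's estimates so are the $G_{\alpha\beta}$. Since $e^{-\varphi_L}\leq Ce^{-\varphi_W}$ is integrable, (2) follows.

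It remains to see that $g_0$ is in $L^2$ away from $K$, where all polydiscs are outer. By \eqref{loc1}, for small $\ep$ the coefficient of $G_{\alpha\beta}$ is locally square integrable against $(1+t)^{-2}e^{-(1+\ep)\varphi_L}$. It is also locally bounded, and
\[
e^{-\varphi_L}\leq(1+t)^{-2}e^{-(1+\ep)\varphi_L}+(1+t)^{2/\ep}.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Functional analysis}
As in \cite{CDM}, we solve the $\dbar$-equation up to a small error.

\begin{proposition}\label{solve}
Let $0<a\leq1$ and $\kappa>0$. Let
\[
g=g_1+\dbar t\wedge\zeta+g_2
\]
be a smooth $\dbar$-closed $L$-valued $(n,1)$-form on $X\setminus Y$. Assume that $g_1$ is in $L^2$, that it is supported in $K$, and that
\[
E:=\big\||s|^bg_1\big\|^2+a^{-1}\big\||s|^{-a}\zeta\big\|^2+\kappa^{-1}\|g_2\|^2<\infty .
\]
Then there are $L^2$ forms $v$ and $w$ on $X$ such that $\dbar v+w=g$ outside a hypersurface, and
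\[
\int_X|s|\,|v|^2+\kappa^{-1}\|w\|^2\leq CE .
\]
\end{proposition}

\begin{proof}
We use the objects of Proposition \ref{apriori}, and write $(\cdot,\cdot)_\nu$ for the scalar product on $(\Omega_\nu,h_\nu)$. We claim that
\begin{equation}\label{claim}
\limsup_{\nu\to\infty}\ \sup_{Q_\nu(\xi)\leq1}|(g_1,\xi)_\nu|\leq C\big\||s|^bg_1\big\| .
\end{equation}
Take forms $\xi_\nu$ with $Q_\nu(\xi_\nu)\leq1$ which realize the left side along a subsequence. Write $h_\nu=\sigma_\nu^2h_L$, with $0\leq\sigma_\nu\leq1$. By Dini's theorem, $\sigma_\nu\to1$ locally uniformly on $V_1\setminus H$. Extended by zero, the forms $\sigma_\nu\xi_\nu$ and $\sigma_\nu\overline\nabla\xi_\nu$ are bounded in $L^2(V_1)$. After extraction they converge weakly, necessarily to a form $\xi$ and to its derivative $\overline\nabla\xi$ on $V_1\setminus H$. We have $\int_{V_1\setminus H}(|\xi|^2+|\overline\nabla\xi|^2)\leq1$. Since $\sigma_\nu g_1\to g_1$ strongly in $L^2$,
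\[
(g_1,\xi_\nu)_\nu=(\sigma_\nu g_1,\sigma_\nu\xi_\nu)\longrightarrow(g_1,\xi).
\]
Lemma \ref{sob} and Cauchy--Schwarz now give \eqref{claim}.

The other two terms of $g$ are estimated directly by Cauchy--Schwarz, using $h_\nu\leq h_L$. For large $\nu$ and closed $\xi\in\Dom\dbar^\star$, we obtain $|(g,\xi)_\nu|^2\leq CE\,Q_\nu(\xi)$. By Proposition \ref{apriori},
\[
|(g,\xi)_\nu|^2\leq CE\int_{\Omega_\nu}\big(\mu|\dbar^\star\xi|_{h_\nu}^2+\kappa|\xi|_{h_\nu}^2\big).
\]
This holds in fact for every $\xi\in\Dom\dbar^\star$. Indeed, projecting $\xi$ onto $\ker\dbar$ changes neither $(g,\xi)_\nu$ nor $\dbar^\star\xi$, and does not increase its norm. The Riesz theorem gives forms $v_\nu$, $w_\nu$ on $\Omega_\nu$ with
\[
\dbar v_\nu+w_\nu=g,\qquad\int_{\Omega_\nu}\big(\mu^{-1}|v_\nu|_{h_\nu}^2+\kappa^{-1}|w_\nu|_{h_\nu}^2\big)\leq CE .
\]
Let $v$ and $w$ be weak limits on compact subsets of $X\setminus H$. By monotone convergence, they satisfy the same inequality on $X$ with the metric $h_L$. We conclude because $\mu$ is bounded and $\mu\leq C/|s|$.
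\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $N(u)=1$, and take $\wt u$ and $g_0$ from Proposition \ref{smooth}. Put $\theta=1-(1-\chi)|s|^{2a}$. On $X\setminus Y$ we have $\dbar(\theta\wt u/s)=g_1+\dbar t\wedge\zeta+g_2$, where
\[
g_1=\chi g_0+|s|^{2a}\,\dbar\chi\wedge\frac{\wt u}s,\qquad
\zeta=a(1-\chi)|s|^{2a}\frac{\wt u}s,\qquad
g_2=(1-\chi)(1-|s|^{2a})g_0 .
\]
Choose $\kappa=a+\|g_2\|^2$. By dominated convergence, $\kappa\to0$ as $a\to0$. By Proposition \ref{smooth}, $g_1$ is in $L^2$ and $E\leq C$ for small $a$. Proposition \ref{solve} gives forms $v_a$ and $w_a$ with $\int_X|s||v_a|^2\leq C$ and $\|w_a\|\to0$. The form
\[
G_a=(1-\chi)|s|^{2a}\,\wt u/s+v_a
\]
is in $L^2$, and it satisfies $\dbar G_a=g_0-w_a$ outside a hypersurface. By (R), this equation holds on $X$.

Let $a\to0$ along a sequence for which $v_a$ converges weakly, in the $L^2$ space with weight $|s|$, to a form $v$. As $1/|s|$ is integrable, $G_a$ converges as a distribution to $G=(1-\chi)\wt u/s+v$. Thus $\dbar G=g_0$, and $G$ is smooth because $g_0$ is. The section
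\[
U:=\wt u-sG=\chi\wt u-sv
\]
is holomorphic and equals $u$ on $Y$. Finally, $\|U\|\leq\|\chi\wt u\|+\|sv\|\leq C$. \qed

\subsection{Proof of Proposition \ref{qual}}
Glue the $U_\alpha$ by a partition of unity. We obtain $\wt u$ such that $\wt u$ and $g_0=\dbar\wt u/s$ are smooth and in $L^2$. Let $\theta=\theta(t)$ be smooth, with $0\leq\theta\leq1$, equal to $0$ for $t\leq T$ and to $1$ for $t\geq T+1$. Apply Proposition \ref{solve} to $\dbar(\theta\wt u/s)$, with $a=1$, $g_1=0$, $\zeta=\theta'\wt u/s$ and $g_2=\theta g_0$. By (R),
\[
g_0-w=\dbar\big((1-\theta)\wt u/s+v\big)\ \text{ on }X,\qquad\|w\|^2\leq C\big(\kappa\|\zeta/s\|^2+\|\theta g_0\|^2\big).
\]
Taking $T$ large and then $\kappa$ small makes $\|w\|$ arbitrarily small. Since $X$ is compact, $\dbar$ has closed range in the $L^2$ space of a smooth metric. Hence $g_0=\dbar G$ with $G$ smooth, and $\wt u-sG$ extends $u$. \qed

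\appendix
\section{Two examples}

\noindent These examples justify Remark \ref{reading}. Both satisfy the hypotheses (a), (b), (c) and (i) of \cite{CP} as printed, after rescaling $h_Y$.

\subsection{For $\gamma>0$ one cannot take $V=\Vs$}
On $X=\mathbb P^1\times\mathbb P^1$, let $Y=\{zw=0\}$ and $\varphi_Y=\log(1+|z|^2)+\log(1+|w|^2)$. Let $L=\O(m+1,1)$, with $\varphi_L=\varphi_Y+m\log^+|z|^2$. Then (H1) holds with $\delta=1$. On the unit bidisc $\Vs$, the metric is smooth, positively curved and independent of $m$.

We have $K_X+Y+L=\O(m,0)$. For $1\leq k\leq m$, the restriction $u$ of $z^k$ to $Y$ has $U=z^k$ as its only extension. The squared norm of $U$ on $\{|z|<1<|w|\}\subset X\setminus\Vs$ is at least $c/k$, with $c>0$ independent of $k$ and $m$. On the right of \eqref{est}, the first term tends to $0$ as $m\to\infty$, and the second is $O(k^{-1-\gamma})$. So no constant works for all $k$ and $m$, even if $U$ is measured only outside $\Vs$.

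\subsection{Local extensions in the multiplier ideal do not suffice}
Let $X$ be the $\mathbb P^2$-bundle over $\mathbb P^1$ with homogeneous coordinates $x_0,x_1$ of bidegree $(1,0)$, $y_0,y_1$ of bidegree $(-1,1)$, and $y_2$ of bidegree $(0,1)$. Then $K_X=\O(0,-3)$. The bundle $\O(0,1)$ is globally generated, so it has a smooth semipositive metric $\varphi_Y$. The divisor $Y=\{x_0y_1=x_1y_0\}$ is smooth, and we take $\Vs=V=\emptyset$. On $L=\O(-2,3)$ put
\[
\varphi_L=\varphi_Y+\frac12\sum_{j=1}^4\log|y_0-jy_1|^2 .
\]
Then (H1) holds with $\delta=1$. The local sections $y_0/x_0$ and $y_1/x_1$ of $K_X+Y+L=\O(-2,1)$ agree on $Y$, where they define a section $u\neq0$. They belong to the multiplier ideal of $h_L$, because $|y_i|^2\prod_j|y_0-jy_1|^{-1}$ is locally integrable on $\mathbb C^2$. But $\O(-2,1)$ has no non-zero global section, so $u$ does not extend.

\end{document}
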